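\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\Zbb{\mathbb{Z}}
\newcommand\Kbb{\mathbb{K}}
\newcommand\Acal{\mathcal{A}}
\newcommand\Ccal{\mathcal{C}}
\newcommand\Hcal{\mathcal{H}}
\newcommand\Jcal{\mathcal{J}}
\newcommand\Abf{\mathbf{A}}
\newcommand\wbf{\mathbf{w}}
\newcommand\xbf{\mathbf{x}}
\newcommand\ybf{\mathbf{y}}
\newcommand\CA{\mathbf{\Pi}^1_1}
\newcommand\PCA{\mathbf{\Sigma}^1_2}
\newcommand\PH{\mathrm{PH}}
\newcommand\id{\mathrm{id}}
\newcommand\symdif{\mathbin{\triangle}}
\newcommand\trleq{\trianglelefteq}
\newcommand\bb[1]{^{[\![#1]\!]}}
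\renewcommand\emptyset{\varnothing}

\begin{document}

\title{A short proof of the measurable Partition Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{coherent family, derived limit, Hechler topology, measurable partition, $n$-cofinal, uniformization, universally Baire}

\begin{abstract}
Bannister, Bergfalk, Moore, and Todorcevic proved, from a large cardinal hypothesis, that their Partition Hypothesis holds for measurable partitions, and in particular for universally Baire ones.
We give a short proof of this theorem which uses only classical descriptive set theory and is carried out in ZFC.
It follows in ZFC that every analytic $n$-coherent family of functions has a $\PCA$ trivialization.
This answers a question of those authors.
\end{abstract}

\maketitle

\section{Introduction}

The derived limits ${\lim}^n$ record the failure of the inverse limit functor to be exact.
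In 1988, Marde\v{s}i\'c and Prasolov \cite{MP} tied the additivity of strong homology to the vanishing of these limits for an inverse system $\Abf$ indexed by the functions from $\omega$ to $\omega$.
In combinatorial terms, ${\lim}^n\Abf=0$ says that every \emph{$n$-coherent family of functions} is \emph{trivial}.
For $n=1$ this is independent of ZFC \cite{MP,DSV}, and it is now known that it can hold for all $n\geq 1$ at once \cite{SVHDL,SVHDLwLC}.
Todorcevic \cite{To98} showed that a nontrivial $1$-coherent family is never analytic, and the corresponding question for $n>1$ was raised in \cite{B17} and \cite{SVHDLwLC}.

Bannister, Bergfalk, Moore, and Todorcevic \cite{BBMT} approached this question through a sequence of partition hypotheses $\PH_n$ for the set $\Omega$ of strictly increasing functions from $\omega$ to $\omega$.
They introduced a notion of \emph{$\Hcal_n$-measurability} for sets of $n$-tuples from $\Omega$.
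Their main theorem is that measurable partitions satisfy these hypotheses with $\PCA$ witnesses, and that universally Baire partitions are measurable \cite[Theorem 5.1 and Proposition 4.20]{BBMT}.
Both parts assume a statement $(\dagger)$, that all $\PCA$-sets are $\Hcal_n$-measurable for all $n$, which they derive from the existence of sharps for reals.
Later work has studied the partition hypotheses on other directed sets \cite{LHZ,Li}, but we know of no other proof of the measurable case.

The purpose of this note is to give a simpler proof of both parts (Theorem \ref{main} and Proposition \ref{structure}).
The proof makes no use of $(\dagger)$, and so it also answers \cite[Question 9.1]{BBMT}.

The simplification comes from one observation.
Each section of a Borel set agrees, on a comeager set, with an open set in the Hechler topology.
In \cite{BBMT} codes are selected for both of these sets.
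Being a code for a comeager set is a $\CA$ condition, and this is what leads to the Kond\^o--Novikov theorem, to $\PCA$-sets, and to large cardinals.
We select a code for the open set only.
This can be done by induction on Borel sets, and the one relation which has to be uniformized is the disjointness of open sets, which is Borel (Lemma \ref{uniform}).
A short induction on $n$ then shows that each nonmeager measurable set contains a basic set, and the required witness is read off directly from that set (Lemma \ref{witness}).
The iterated Fubini ideals, the Banach--Mazur game, and the nested induction of the original proof are not needed.

The definitions and the overall plan are those of \cite{BBMT}, as are the use of stems to make finitely many sections meet and the use of a Stone space to handle universally Baire sets.
Lemma \ref{uniform} is modeled on the Montgomery--Novikov theorem on category quantifiers \cite[16.1]{Kechris}.
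A general treatment of iterated ideals by forcing may be found in \cite[\S 5.1]{Zapletal}.
No result of \cite{BBMT} is used in our proofs.

\subsection*{Organization of this paper}
Section \ref{Sect:prelim} fixes notation and recalls the classical facts we need.
Section \ref{Sect:meas} treats $\Hcal_n$-measurability.
Section \ref{Sect:PH} proves the main theorem and applies it to coherent families.
We close with a question.

\section{Notation and preliminaries}
\label{Sect:prelim}

We work in ZFC, and our reference for descriptive set theory is \cite{Kechris}.
The notation follows \cite{BBMT}, whose results we number as in the arXiv version.

The set $\Omega$ carries its usual Polish topology, to which the words \emph{Borel} and \emph{continuous} refer.
Let $\Sigma$ be the set of finite strictly increasing sequences from $\omega$.
For $x,y\in\Omega$, we write $x\vee y$ for the pointwise maximum, $x\leq^k y$ if $x(i)\leq y(i)$ for all $i\geq k$, and $x\leq^* y$ if $x\leq^k y$ for some $k$.
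The Borel set of $\leq^*$-increasing $n$-tuples is denoted by $\Omega^{[n]}$; in particular $\Omega^{[0]}=\Omega^0=\{\emptyset\}$.
If $Z\subseteq X\times Y$ and $x\in X$, then $Z_x:=\{y\mid (x,y)\in Z\}$.

Set $\Omega^{\leq n}:=\Omega^1\cup\dots\cup\Omega^n$.
We write $\ybf\trleq\xbf$ if $\ybf$ is a subsequence of $\xbf$, and $\xbf^i$ for $\xbf$ with its $i$th coordinate deleted.
Let $\Omega\bb{n}$ be the set of chains $\sigma=(\sigma_1\trleq\dots\trleq\sigma_n)$ with $\sigma_m\in\Omega^m$ for each $m$.

\begin{defn}
A function $F:\Omega^{\leq n}\to\Omega$ is \emph{$n$-cofinal} if $x\leq^* F(x)$ for all $x\in\Omega$ and $F(\ybf)\leq^* F(\xbf)$ whenever $\ybf\trleq\xbf$.
It is \emph{$n$-cofinal for $\leq^k$} if the same holds with $\leq^k$ in place of $\leq^*$.
For $\sigma\in\Omega\bb{n}$, set
\[F^*(\sigma):=(F(\sigma_1),\dots,F(\sigma_n)).\]
The \emph{Partition Hypothesis} $\PH_n$ states that for every $c:\Omega^{n+1}\to\omega$, the function $c\circ F^*$ is constant for some $(n+1)$-cofinal $F$.
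\end{defn}

A subset $A$ of a Polish space $X$ is \emph{universally Baire} if $h^{-1}(A)$ has the Baire property for every continuous map $h$ from a Hausdorff space into $X$ (see \cite{FMW}, and \cite{EP} for a comparison of definitions).
These sets form a $\sigma$-algebra.
It contains the analytic sets, because the Suslin operation preserves the Baire property in any topological space \cite[29.14]{Kechris}.
Call a function between Polish spaces \emph{UB-measurable} if preimages of open sets are universally Baire.
A map into a countable product is UB-measurable if its coordinates are.
The next fact is standard.

\begin{lem}\label{composition}
UB-measurable functions are closed under composition.
\end{lem}

\begin{proof}
Let $f:X\to X'$ be UB-measurable, $A\subseteq X'$ be universally Baire, and $h:Y\to X$ be continuous, with $Y$ Hausdorff.
The preimage under $f\circ h$ of each member of a countable base is open modulo a meager set, so $f\circ h$ is continuous on some comeager $Y_0\subseteq Y$.
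Thus $(f\circ h)^{-1}(A)\cap Y_0$ has the Baire property in $Y_0$, and hence in $Y$.
This shows that $f^{-1}(A)$ is universally Baire.
\end{proof}

Our one selection principle is the Jankov--von Neumann theorem.

\begin{thm}[see {\cite[18.1]{Kechris}}]\label{JvN}
Let $X$ and $Y$ be nonempty Polish spaces and $R\subseteq X\times Y$ be Borel.
There is a function $g:X\to Y$, measurable for the $\sigma$-algebra generated by the analytic sets, such that $g(x)\in R_x$ whenever $R_x\neq\emptyset$.
\end{thm}

We call such a $g$ a \emph{selector} for $R$.
A selector is UB-measurable.
It is also a \emph{$\PCA$-function}, meaning that its graph is $\PCA$, since the $\sigma$-algebra in question consists of $\mathbf{\Delta}^1_2$-sets.
The $\PCA$-functions, too, are closed under composition and under forming maps into countable products.

\section{Measurability in \texorpdfstring{$\Omega^{[n]}$}{O[n]}}
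\label{Sect:meas}

\subsection*{The Hechler topology}
For $s\in\Sigma$ and $z\in\Omega$, set
\[N(s,z):=\{y\in\Omega\mid s\subseteq y\text{ and }z\leq^{|s|}y\}.\]
These nonempty closed sets are a base for the Hechler topology $\tau$ (see \cite{To89}), which refines the Polish topology.
They are exactly the basic sets of \cite{BBMT}, since $N(s,z)$ is determined by $s$ and its least element.
We will use three elementary facts about them.
\begin{itemize}
\item $N(s,z)\cap N(s,w)=N(s,z\vee w)$. In particular, this set is nonempty.
\item The relation $N(s,z)\cap N(t,w)=\emptyset$ is Borel.
Indeed, the sets are disjoint if $s$ and $t$ are incomparable, while for $s\subseteq t$ they meet exactly when $z(i)\leq t(i)$ for $|s|\leq i<|t|$.
\item No $N(s,z)$ is $\tau$-meager, because any decreasing sequence of sets $N(s_j,z_j)$ with $|s_j|\to\infty$ has the common point $\bigcup_j s_j$.
\end{itemize}
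Adjoin an isolated point $*$ to $\Sigma\times\Omega$ and put $N(*):=\emptyset$.
An element $u$ of the Polish space $\Kbb:=((\Sigma\times\Omega)\cup\{*\})^\omega$ codes the $\tau$-open set
\[W(u):=\bigcup_{j\in\omega}N(u_j).\]

\begin{lem}\label{uniform}
If $X$ is Polish and $Z\subseteq X\times\Omega$ is Borel, then there is a UB-measurable $u:X\to\Kbb$ such that $Z_x\symdif W(u(x))$ is $\tau$-meager for every $x\in X$.
\end{lem}

\begin{proof}
The conclusion is clear for the basic open rectangles $V\times N(s,\id)$, and it passes to countable unions by interleaving codes.
It remains to treat complements.

For $s\in\Sigma$, let $g_s$ be a selector for the Borel set
\[R_s:=\{(v,z)\in\Kbb\times\Omega\mid N(s,z)\cap W(v)=\emptyset\}.\]
Given $v\in\Kbb$, define $v^\perp\in\Kbb$, with its entries indexed by the countable set $\Sigma$, by
\[v^\perp_s:=\begin{cases}(s,g_s(v))&\text{if }(v,g_s(v))\in R_s,\\ *&\text{otherwise.}\end{cases}\]
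The map $v\mapsto v^\perp$ is UB-measurable, and $W(v^\perp)$ is disjoint from $W(v)$.
If some $N(s,z)$ misses $W(v)$, then $v^\perp_s=(s,g_s(v))$, and so $N(s,z)$ meets $W(v^\perp)$.
Hence $W(v)\cup W(v^\perp)$ is $\tau$-dense and $\tau$-open.
It follows that if $u$ works for $Z$, then $x\mapsto u(x)^\perp$ works for the complement of $Z$.
\end{proof}

\subsection*{Universally Baire sets and c.c.c.\ ideals}
The next lemma is a general fact for which we claim no novelty; compare \cite{FMW} and \cite[Proposition 4.20]{BBMT}.

\begin{lem}\label{ccc}
Let $X$ be a Borel subset of a Polish space.
Let $\Jcal$ be a $\sigma$-ideal on $X$ such that every pairwise disjoint family of Borel sets not in $\Jcal$ is countable.
Then every universally Baire $A\subseteq X$ differs from a Borel set by an element of $\Jcal$.
\end{lem}

\begin{proof}
Call a Borel subset of $X$ \emph{positive} if it is not in $\Jcal$.
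Let $Y$ be the set of those ultrafilters $U$ on the Borel subsets of $X$ which consist of positive sets and converge to a point $h(U)\in X$.
The sets $\widehat B:=\{U\in Y\mid B\in U\}$ are a base for a Hausdorff topology on $Y$.
The map $h$ is continuous, since it sends $\widehat B$ into the closure of $B$.
We first observe:
\begin{itemize}
\item[$(*)$] Given countably many Borel sets, every $x$ outside some element of $\Jcal$ is the limit of a $U\in Y$ which contains each of the given sets to which $x$ belongs.
\end{itemize}
To see this, enlarge the given sets to a countable algebra $\Ccal$ containing a base for $X$.
If $x\notin\bigcup(\Ccal\cap\Jcal)$, then the sets $C\setminus E$ with $x\in C\in\Ccal$ and $E\in\Jcal$ Borel form a base for a proper filter.
Any ultrafilter extending it is as required.
In particular, $\widehat B\neq\emptyset$ if and only if $B$ is positive.

Now fix an open $O\subseteq Y$ and nowhere dense sets $M_j$ $(j\in\omega)$ which cover $O\symdif h^{-1}(A)$.
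Let $\Acal_j$ be a maximal pairwise disjoint family of positive sets $B$ such that $\widehat B$ misses $M_j$ and is contained in either $O$ or $Y\setminus O$.
Each $\Acal_j$ is countable.
Every positive set has a subset of this kind, so $X\setminus\bigcup\Acal_j\in\Jcal$.
By $(*)$, for each $x$ outside some element of $\Jcal$ there are $B_j\in\Acal_j$ with $x\in\bigcap_jB_j$ and there is a $U\in\bigcap_j\widehat{B_j}$ with $h(U)=x$.
This $U$ lies in no $M_j$, so
\[x\in A\iff U\in O\iff \widehat{B_0}\subseteq O.\]
Thus $A$ agrees modulo $\Jcal$ with the Borel set $\bigcup\{B\in\Acal_0\mid\widehat B\subseteq O\}$.
\end{proof}

\subsection*{\texorpdfstring{$\Hcal_n$}{Hn}-measurable sets}
We now recall the definitions of \cite[\S4]{BBMT}.

\begin{defn}
A Borel subset of $\Omega$ belongs to $\Hcal$, with \emph{stem} $s$, if it has the form $N(s,z)\setminus E$ with $E$ $\tau$-meager.
The only element of $\Hcal_0$ is $\Omega^{[0]}$, and its stem is the empty sequence.
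A Borel set $A\subseteq\Omega^{[n+1]}$ belongs to $\Hcal_{n+1}$, with stem $(s_1,\dots,s_{n+1})$, if:
\begin{itemize}
\item its projection $A':=\{\xbf\mid A_\xbf\neq\emptyset\}$ is in $\Hcal_n$ with stem $(s_1,\dots,s_n)$;
\item for each $\xbf\in A'$, the section $A_\xbf$ is in $\Hcal$ with stem $s_{n+1}$.
\end{itemize}
\end{defn}

\begin{defn}
A set $X\subseteq\Omega^{[n]}$ is \emph{$\Hcal_n$-nowhere dense} if every element of $\Hcal_n$ has a subset in $\Hcal_n$ disjoint from $X$.
It is \emph{$\Hcal_n$-meager} if it is a countable union of such sets, and \emph{$\Hcal_n$-measurable} if it differs from a Borel set by an $\Hcal_n$-meager set.
A function into $\omega$ is $\Hcal_n$-measurable if its fibers are.
\end{defn}

Finitely many elements of $\Hcal$ with a common stem have nonempty intersection.
By induction on $n$, any two elements of $\Hcal_n$ with the same stem meet.
Hence the elements of $\Hcal_n$ are nonempty, and every pairwise disjoint subfamily of $\Hcal_n$ is countable.

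\begin{prop}\label{structure}
The following hold for every $n$.
\begin{enumerate}[\upshape(a)]
\item Every $\Hcal_n$-meager set is contained in a Borel $\Hcal_n$-nowhere dense set.
\item Every Borel subset of $\Omega^{[n]}$ is $\Hcal_n$-nowhere dense or contains an element of $\Hcal_n$.
\item Every universally Baire subset of $\Omega^{[n]}$ is $\Hcal_n$-measurable.
\end{enumerate}
\end{prop}

\begin{proof}
The case $n=0$ is trivial.
Assume (a)--(c) for $n$, and for Borel $Z\subseteq\Omega^{[n+1]}$ set
\[Z^+:=\{\xbf\in\Omega^{[n]}\mid Z_\xbf\text{ is not $\tau$-meager}\}.\]

\begin{claim}\label{dichotomy}
If $Z^+$ is $\Hcal_n$-meager, then $Z$ is $\Hcal_{n+1}$-nowhere dense.
Otherwise $Z$ contains an element of $\Hcal_{n+1}$.
\end{claim}

\begin{proof}
Suppose that $Z^+$ is $\Hcal_n$-meager and let $A\in\Hcal_{n+1}$.
By (a), there is a $B\in\Hcal_n$ with $B\subseteq A'\setminus Z^+$.
Then $(A\cap(B\times\Omega))\setminus Z$ is in $\Hcal_{n+1}$, as required.

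Suppose instead that $Z^+$ is not $\Hcal_n$-meager, and let $u:\Omega^n\to\Kbb$ be given by Lemma \ref{uniform}.
Applying (c) to the preimages of a countable base of $\Kbb$, and then (a), we find a Borel $\Hcal_n$-meager set $E$ such that $u$ is Borel on $\Omega^{[n]}\setminus E$.
The countably many Borel sets
\[D_{j,s}:=\{\xbf\in\Omega^{[n]}\setminus E\mid u(\xbf)_j\in\{s\}\times\Omega\}\qquad(j\in\omega,\ s\in\Sigma)\]
cover $Z^+\setminus E$, since $W(u(\xbf))\neq\emptyset$ for $\xbf\in Z^+$.
So some $D_{j,s}$ is not $\Hcal_n$-meager, and by (b) it contains a $B\in\Hcal_n$.
The set
\[\{(\xbf,y)\in Z\mid \xbf\in B\text{ and }y\in N(u(\xbf)_j)\}\]
is Borel, and its section at any $\xbf\in B$ is $N(u(\xbf)_j)$ minus a $\tau$-meager set.
These sections all have stem $s$, so this subset of $Z$ is in $\Hcal_{n+1}$.
\end{proof}

The claim gives (b) for $n+1$.
Now (c) for $n+1$ follows from Lemma \ref{ccc}: disjoint Borel sets which are not $\Hcal_{n+1}$-meager contain disjoint elements of $\Hcal_{n+1}$, so any disjoint family of them is countable.

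For (a), let $E_j$ $(j\in\omega)$ be $\Hcal_{n+1}$-nowhere dense.
Take a maximal pairwise disjoint family of elements of $\Hcal_{n+1}$ which miss $E_j$, and let $Z_j$ be the complement of its union in $\Omega^{[n+1]}$.
Then $Z_j$ is Borel and contains $E_j$.
It contains no element of $\Hcal_{n+1}$, since such an element could be shrunk to miss $E_j$, contrary to maximality.
By the claim, each $Z_j^+$ is $\Hcal_n$-meager, and hence so is $(\bigcup_jZ_j)^+=\bigcup_jZ_j^+$.
By the claim again, $\bigcup_jZ_j$ is $\Hcal_{n+1}$-nowhere dense.
\end{proof}

\section{Measurable partitions and coherent families}
\label{Sect:PH}

We can now prove \cite[Theorem 5.1]{BBMT} without the hypothesis $(\dagger)$.

\begin{thm}\label{main}
Let $n\geq0$, let $X\subseteq\Omega^{[n]}$ be $\Hcal_n$-measurable but not $\Hcal_n$-meager, and let $c:X\to\omega$ be $\Hcal_n$-measurable.
Then there is an $n$-cofinal $\PCA$-function $F$ such that $F^*$ maps into $X$ and $c\circ F^*$ is constant.
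Moreover, $F$ can be taken to be UB-measurable and $n$-cofinal for some $\leq^k$.
\end{thm}

The witness comes from a single element of $\Hcal_n$.

\begin{lem}\label{witness}
For every $A\in\Hcal_n$ there is a UB-measurable $\PCA$-function $F$ which is $n$-cofinal for some $\leq^k$ and such that $F^*$ maps into $A$.
\end{lem}

\begin{proof}
Let $(s_1,\dots,s_n)$ be the stem of $A$, let $k$ bound the lengths $|s_m|$, and let $A_m\in\Hcal_m$ be the projection of $A$ to the first $m$ coordinates.
We define $F$ on $\Omega^m$ by recursion on $m$, arranging that $F^*$ maps $\Omega\bb{m}$ into $A_m$.
For $m=0$ there is nothing to do.

Let $1\leq m\leq n$ and $\xbf\in\Omega^m$.
Put $z:=\xbf$ if $m=1$, and $z:=\bigvee_{i<m}F(\xbf^i)$ otherwise.
Each of the $m!$ orders in which the coordinates of $\xbf$ can be deleted gives a chain $\sigma\in\Omega\bb{m}$ ending in $\xbf$, and all chains ending in $\xbf$ arise in this way.
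Let $\wbf_1,\dots,\wbf_{m!}\in A_{m-1}$ be the corresponding tuples $(F(\sigma_1),\dots,F(\sigma_{m-1}))$.
The set
\[N(s_m,z)\cap\bigcap_{j=1}^{m!}(A_m)_{\wbf_j}\]
is nonempty, being a finite intersection of elements of $\Hcal$ with stem $s_m$.
Membership in it is a Borel relation in the parameters $z,\wbf_1,\dots,\wbf_{m!}$.
Fix a selector $g$ for this relation and set $F(\xbf):=g(z,\wbf_1,\dots,\wbf_{m!})$.

Then $F^*(\sigma)\in A_m$ for every chain $\sigma$ ending in $\xbf$.
Also $z\leq^kF(\xbf)$, which by transitivity makes $F$ $n$-cofinal for $\leq^k$.
Finally, each $F\restriction\Omega^m$ is composed of continuous maps and finitely many selectors, so $F$ is UB-measurable and $\PCA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Some fiber $c^{-1}(i)$ is not $\Hcal_n$-meager.
By Proposition \ref{structure}(a), there are Borel sets $B$ and $E$, with $E$ $\Hcal_n$-meager, such that $c^{-1}(i)\symdif B\subseteq E$.
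Then $B\setminus E$ is a Borel subset of $c^{-1}(i)$ which is not $\Hcal_n$-meager.
It contains an element of $\Hcal_n$ by Proposition \ref{structure}(b), and Lemma \ref{witness} completes the proof.
\end{proof}

\begin{cor}\label{UBPH}
$\PH_n$ holds for every $c:\Omega^{n+1}\to\omega$ whose fibers are universally Baire.
The witness can be taken to be $\PCA$, UB-measurable, and $(n+1)$-cofinal for some $\leq^k$.
\end{cor}

\begin{proof}
The set of $\leq^0$-increasing $(n+1)$-tuples is in $\Hcal_{n+1}$, so $\Omega^{[n+1]}$ is not $\Hcal_{n+1}$-meager by Proposition \ref{structure}(a).
By Proposition \ref{structure}(c), Theorem \ref{main} applies to $c\restriction\Omega^{[n+1]}$.
\end{proof}

We turn to the application which motivated these results.
For a tuple $\xbf$, let $I(\xbf)$ be the set of all $(i,j)\in\omega^2$ such that $j\leq x(i)$ for every coordinate $x$ of $\xbf$; thus $I(\emptyset)=\omega^2$.
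We write $=^*$ for equality at all but finitely many points.

\begin{defn}
Let $n\geq1$.
A family $\Phi$ of functions $\varphi_\xbf:I(\xbf)\to\Zbb$ $(\xbf\in\Omega^n)$ is \emph{$n$-coherent} if $\sum_{i\leq n}(-1)^i\varphi_{\wbf^i}=^*0$ on $I(\wbf)$ for all $\wbf\in\Omega^{n+1}$.
A \emph{trivialization} of $\Phi$ is a family of functions $\psi_\ybf:I(\ybf)\to\Zbb$ $(\ybf\in\Omega^{n-1})$ such that $\varphi_\xbf=^*\sum_{i<n}(-1)^i\psi_{\xbf^i}$ on $I(\xbf)$ for all $\xbf\in\Omega^n$.
\end{defn}

Extending each function by zero, we regard $\Phi$ as a map $\Omega^n\to\Zbb^{\omega\times\omega}$, and likewise for trivializations.
The family is \emph{analytic} if the graph of this map is analytic, in which case the map is Borel \cite[14.12]{Kechris}.

\begin{cor}\label{trivial}
Every UB-measurable $n$-coherent family has a UB-measurable trivialization.
Every analytic $n$-coherent family has a $\PCA$ trivialization.
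\end{cor}

The deduction from Corollary \ref{UBPH} is that of \cite[\S7]{BBMT}, which builds on \cite{SVHDL}.
For completeness we give it here, phrased as the classical chain homotopy for barycentric subdivision (see \cite[proof of Proposition 2.21]{Hatcher}).

\begin{proof}
For $m\geq0$, let $C_m$ be the free abelian group on $\Omega^m$, with the boundary map $\partial\xbf:=\sum_{i<m}(-1)^i\xbf^i$.
For $y\in\Omega$, the cone operator $K_y\xbf:=(-1)^m(\xbf,y)$ satisfies $\partial K_y+K_y\partial=\id$.
Extend $\Phi$ to a homomorphism $\varphi:C_n\to\Zbb^{\omega\times\omega}$, and set $I_l(\xbf):=\{(i,j)\in I(\xbf)\mid i\geq l\}$.
This is cofinite in $I(\xbf)$ when $\xbf\neq\emptyset$.

For $\wbf\in\Omega^{n+1}$, let $c(\wbf)$ be the least $l$ such that $\varphi(\partial\wbf)$ vanishes on $I_l(\wbf)$.
The fibers of $c$ are universally Baire by Lemma \ref{composition}.
Take $F$ and $k$ from Corollary \ref{UBPH}, increasing $k$ so that it is at least the constant value of $c\circ F^*$.
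For $m\leq n+1$, define homomorphisms $S:C_m\to C_m$ and $T:C_m\to C_{m+1}$ by $S\emptyset:=\emptyset$, $T\emptyset:=0$, and
\[S\xbf:=K_{F(\xbf)}S\partial\xbf,\qquad T\xbf:=K_{F(\xbf)}(\xbf-S\xbf-T\partial\xbf).\]
Then $\partial S=S\partial$ and $\partial T+T\partial=\id-S$.
Indeed, by induction on $m$, the chains $a$ being coned satisfy $\partial a=0$, and hence $\partial K_{F(\xbf)}a=a$.

For $\xbf\neq\emptyset$, the chain $S\xbf$ is a signed sum of tuples $F^*(\sigma)$.
Each entry of a tuple $\wbf$ occurring in $S\xbf$ or $T\xbf$ is either a coordinate of $\xbf$ or $F(\ybf)$ for some $\ybf\trleq\xbf$, so $I_k(\xbf)\subseteq I_k(\wbf)$.
The choice of $F$ and the coherence of $\Phi$ therefore give, respectively,
\begin{align}
\varphi(\partial S\xbf)&=0\phantom{{}^*}\quad\text{on }I_k(\xbf)\qquad(\xbf\in\Omega^{n+1}),\label{exact}\\
\varphi(\partial T\xbf)&=^*0\quad\text{on }I_k(\xbf)\qquad(\xbf\in\Omega^{n}).\label{almost}
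\end{align}
For each $p\in\omega^2$ fix $z_p\in\Omega$ with $p\in I(z_p)$, and define
\[\psi_\ybf(p):=\varphi\big((T+SK_{z_p})\ybf\big)(p)\qquad(\ybf\in\Omega^{n-1},\ p\in I(\ybf)).\]
For $\xbf\in\Omega^n$ and $p\in I_k(\xbf)$, the identities above yield
\[\xbf=(T+SK_{z_p})\partial\xbf+\partial SK_{z_p}\xbf+\partial T\xbf.\]
Apply $\varphi$ and evaluate at $p$.
The first term on the right gives $\sum_{i<n}(-1)^i\psi_{\xbf^i}(p)$.
The second gives $0$ by \eqref{exact}, since $p\in I_k(\xbf,z_p)$.
The third gives $0$ for all but finitely many $p$ by \eqref{almost}.
So the functions $\psi_\ybf$ trivialize $\Phi$.

Each map $\ybf\mapsto\psi_\ybf(p)$ is composed of $\Phi$, $F$, and Borel maps.
Hence $\ybf\mapsto\psi_\ybf$ is UB-measurable, and it is $\PCA$ when $\Phi$ is Borel.
\end{proof}

\begin{rem}\label{graphs}
In \cite{BBMT}, a function is called universally Baire if its graph is.
Every UB-measurable function has this property, and for functions into $\omega$ the two notions agree.
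They agree for all functions provided that the functions with universally Baire graphs are closed under composition, as one sees by composing with characteristic functions of open sets.
This closure property is invoked in the proof of \cite[Corollary 5.5]{BBMT}, and it follows from a supercompact cardinal or a proper class of Woodin cardinals (see \cite[Theorem 2.3]{BBMT}).
In its presence, the first sentence of Corollary \ref{trivial} is the conclusion of that corollary.
The second sentence is \cite[Corollary 5.4]{BBMT} with $(\dagger)$ removed.
\end{rem}

\section{Conclusion}

Theorem \ref{main} and Corollary \ref{trivial} answer both parts of \cite[Question 9.1]{BBMT} affirmatively.
In particular, the theorem of \cite{To98} on analytic coherent families holds in every dimension without additional axioms.
Our argument does not cover a family which is known only to have a universally Baire graph, unless the closure property of Remark \ref{graphs} is assumed.

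\begin{question}
Does ZFC prove that every $n$-coherent family with a universally Baire graph is trivial?
\end{question}

\end{document}
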